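# Limit theory for stable chaos, and the phase transition for sums of multiple-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limits in law of multiple symmetric α-stable (SαS) integrals of bounded order, with no assumption on the kernels. They are exactly the multiple LePage series with dissociated exchangeable coefficients. We deduce stable analogues of the Nualart–Peccati and Peccati–Tudor theorems, and a low-influence invariance principle for heavy-tailed multilinear forms. We also prove the functional limit theorem for the multiple-stable processes of Bai, Owada and Wang in the critical and subcritical regimes, for every order and every $0<\alpha<2$.

## 1. Introduction

Bai, Owada and Wang [2] studied stationary sequences of $p$-fold stable integrals driven by a conservative flow with memory parameter $\beta$. When $\beta_p:=p\beta-p+1>0$, they proved that the partial sums converge to another $p$-fold stable integral. They left the case $\beta_p\le0$ open. Behind their problem lies a general question: **which laws are limits of multiple stable integrals, and when is the limit stable?**

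For Gaussian integrals the answers are known. Nualart and Peccati [17] and Peccati and Tudor [18] characterized Gaussian limits. Invariance principles were proved in [15, 16]. Herry, Malicet and Poly [12] classified all limits of polynomials of bounded degree in i.i.d. variables with finite moments of all orders.

For stable integrals there are existence criteria [13, 19] and tail asymptotics for a fixed kernel [20]. There are also stable limit theorems for particular forms [10, 14], and theorems on convergence of discrete chaos to a given continuum chaos [1, 11]. I know of no earlier classification of limits, or necessary and sufficient criterion for a stable limit.

For the model of [2], Bai and Wang [3] found the limits of the *maxima* in all regimes, for renewal flows. For *sums* with $\beta_p\le0$, the best result I know is due to Bai, Kulik and Wang [4]. It treats renewal flows with $p=2$, $\beta<1/2$, $\alpha<1$ and positive jumps.

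### Notation

Fix $0<\alpha<2$ and $p,d\ge1$. Let $(E,\mu)$ be atomless and σ-finite; in Theorems 1 and 2 it may depend on $n$. Let $\eta$ be a Poisson process on $E\times(0,\infty)$ with intensity
$$\nu=\mu(dx)\,s^{-2}ds .$$
Its points $u=(x_u,s_u)$ carry independent uniform signs $\varepsilon_u$. For a finite set $J$, write $x_J=(x_u)_{u\in J}$. Write $s_J=\prod_{u\in J}s_u$, and likewise for other scalar families.

A *kernel* is $f=(f_1,\dots,f_p)$, with $f_k:E^k\to\mathbb R^d$ symmetric and measurable. Put
$$\mathcal I(f)=\sum_{J\subset\eta,\ 1\le|J|\le p}\varepsilon_J\,s_J^{1/\alpha}f(x_J).$$
We always assume that $\Sigma(f)=\sum_J s_J^{2/\alpha}|f(x_J)|^2$ is a.s. finite, which is the condition for convergence. Then $k!\,\mathcal I(f_k)$ is the off-diagonal $k$-fold integral against the SαS random measure with control measure $\mu$ and Lévy measure $\frac\alpha2|y|^{-1-\alpha}dy$ [2, §3.1]. The kernel is *homogeneous of order $k$* if only $f_k$ is nonzero. Set $k_\alpha=\int_0^\infty y^{-\alpha}\sin y\,dy$. Degenerate SαS laws are allowed.

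A *$q$-weight* is a function $v(J)=h(x_J)s_J$ of $q$-point sets, with $h$ symmetric, measurable and $[0,\infty]$-valued. Its *size* is a median:
$$v^*=\sup_{J\subset\eta}v(J),\qquad \|v\|=\inf\{y\ge0:\mathbb P(v^*>y)\le\tfrac12\}.$$
A $0$-weight is a constant and equals its size. For $q=1$, $\|v\|=\int h\,d\mu/\log2$. For $j<q$, define the $j$-weight
$$v^{(j)}(K)=\|v(K\cup\cdot)\| .$$

### Results

Let $\Gamma_i$ be unit-rate Poisson arrival times and let $\varepsilon_i$ be independent signs. Independently, let $\xi=(\xi_I)$ be an $\mathbb R^d$-valued array indexed by $I\subset\mathbb N$ with $1\le|I|\le p$. Call $\xi$ *admissible* if:

- it is exchangeable: its law is invariant under permutations of $\mathbb N$;
- it is dissociated: its restrictions to disjoint subsets of $\mathbb N$ are independent;
- $\sum_I\Gamma_I^{-2/\alpha}|\xi_I|^2<\infty$ a.s.

For such an array put
$$\mathcal S(\xi)=\sum_I\varepsilon_I\,\Gamma_I^{-1/\alpha}\xi_I .$$

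**Theorem 1 (all limit laws).**

(a) A law on $\mathbb R^d$ is the weak limit of some sequence $\mathcal I(f_n)$ if and only if it is the law of $\mathcal S(\xi)$ for an admissible $\xi$.

(b) Require the $l$-th coordinate of $f_n$ to be homogeneous of order $p_l$, for each $l$. The limits are then exactly the laws of those $\mathcal S(\xi)$ that admit labels $q_i\in\{1,\dots,p\}$ such that $(q,\xi)$ is exchangeable and dissociated, and the $l$-th coordinate of $\xi_I$ vanishes unless $\sum_{i\in I}q_i=p_l$.

For $f$ homogeneous of order $p$, let $v(J)=|f(x_J)|^\alpha s_J$ and define the *contractions*
$$\kappa_j(f)=\|v^{(j)}\|,\qquad 1\le j<p .$$
For $x\in E^p$, let $V_f(x)$ be the Lebesgue measure, in the coordinates $\log s_1,\dots,\log s_{p-1}$, of the set of $s$ for which $J=\{(x_i,s_i)\}_{i\le p}$ satisfies
$$v(J)=1,\qquad v^{(|K|)}(K)\le1\quad\text{for all }\emptyset\ne K\subsetneq J .$$
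In these coordinates the set is a polyhedron.

**Theorem 2 (stable analogue of the fourth moment theorem).**

(a) If $\mathcal I(f_n)\Rightarrow F$, then either $F$ is SαS or
$$\liminf_{y\to\infty}\frac{y^\alpha\,\mathbb P(|F|>y)}{\log y}>0 .$$
If every coordinate of $F$ is SαS, then $F$ is jointly SαS. In that case, in the setting of Theorem 1(b), coordinates of different orders are independent.

(b) Let $f_n$ be homogeneous of order $p\ge2$, with $\mathcal I(f_n)$ tight. All limit points are SαS if and only if $\kappa_j(f_n)\to0$ for $1\le j<p$. In that case, for each $\theta\in\mathbb R^d$,
$$\mathbb E\,e^{i\theta\cdot\mathcal I(f_n)}=\exp\Big(-\frac{k_\alpha}{p!}\int|\theta\cdot f_n|^\alpha\,V_{f_n}\,d\mu^{\otimes p}\Big)+o(1).$$

For example, a tight sequence of double stable integrals is asymptotically stable if and only if $\int|f_n|^\alpha d\mu^{\otimes2}\to0$.

Next take $E=\mathbb R_+$ and $Z_i=\mathcal I(1_{[i-1,i)})$. These variables are i.i.d. SαS, with $\mathbb P(|Z_i|>y)\sim y^{-\alpha}$.

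**Theorem 3 (invariance principle).** Let $Q_n(z)=\sum_{1\le|I|\le p}a_{n,I}z_I$ be multilinear polynomials with $Q_n(Z)$ tight. Assume one of the following:

1. $\max_i\mathbb P(|\partial_iQ_n(Z)|>\delta)\to0$ for every $\delta>0$;
2. $Q_n$ is homogeneous of degree $p\ge2$, and $Q_n(Z)$ has an SαS limit.

Then any i.i.d. symmetric sequence $Y$ with $\mathbb P(|Y_i|>y)\sim y^{-\alpha}$ can be coupled with $Z$ so that $Q_n(Y)-Q_n(Z)\to0$ in probability.

Finally, consider the dynamical setting of [2]. The map $T$ is conservative and ergodic and preserves the infinite measure $\mu$. Its transfer operator is $\widehat T$. There are a Polish set $A$ with $0<\mu(A)<\infty$ and a sequence $b_n$, regularly varying with index $1-\beta\in(0,1)$, such that
$$b_n\widehat T^ng\to\mu(g)\quad\text{uniformly a.e. on }A$$
for every bounded, a.e. continuous $g$ supported on $A$. Let $f$ be real, symmetric, bounded and a.e. continuous on $A^p$, and zero elsewhere. Put
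$$\mathbf T=T\times\dots\times T,\qquad \mathbf m=\mu^{\otimes p},\qquad X_k=\mathcal I(f\circ\mathbf T^k),$$
$$a_n=\sum_{k=1}^nb_k^{-p},\qquad D_n=\log\frac{a_nb_n^p}{n},\qquad c_n=a_n\Big(\frac{nD_n^{p-1}}{a_n}\Big)^{1/\alpha}.$$

**Theorem 4 (critical and subcritical regimes).** If $\beta_p\le0$, then $c_n^{-1}\sum_{k\le nt}X_k$ converges in finite-dimensional distributions to the SαS Lévy motion $\mathcal Z$ with
$$\mathbb E\,e^{i\theta\mathcal Z(1)}=\exp\big(-k_\alpha V\sigma(f)|\theta|^\alpha/p!\big).$$
Here $V>0$ is the volume, in the coordinates $z_1,\dots,z_{p-1}$, of
$$\Big\{z\in[0,\infty)^p:\ \sum z_i=1,\ \ |\beta_p|z_i\le1-\beta\text{ for all }i\Big\},$$
and
$$\sigma(f)=\begin{cases}\Gamma(1+\alpha)\,|\mathbf m(f)|^\alpha,&a_\infty=\infty,\\[2pt] a_\infty^{1-\alpha}\displaystyle\int_{A^p}\Big(\Big|\sum_{k\ge0}f\circ\mathbf T^k\Big|^\alpha-\Big|\sum_{k\ge1}f\circ\mathbf T^k\Big|^\alpha\Big)d\mathbf m,&a_\infty<\infty.\end{cases}$$
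If $\mathbf m(f)\ne0$, then $\sigma(f)>0$. If $f\ge0$, the convergence holds in $D[0,1]$ with the $M_1$ topology.

For $b_n\asymp n^{1-\beta}$ this completes the phase diagram:

| Regime | Order of normalization | Limit |
|---|---|---|
| $\beta_p>0$ (see [2]) | $n^{\beta_p+(1-\beta_p)/\alpha}$ | $p$-fold stable integral |
| $\beta_p=0$ | $n^{1/\alpha}(\log n)^{1-1/\alpha}(\log\log n)^{(p-1)/\alpha}$ | stable Lévy motion |
| $\beta_p<0$ | $n^{1/\alpha}(\log n)^{(p-1)/\alpha}$ | stable Lévy motion |

Theorem 4 is for stable random measures. The more general regularly varying Lévy measures allowed in [2] are not treated.

**Method.** We show that every macroscopic term of $\mathcal I(f_n)$ factors into disjoint *blocks* of Poisson points. The blocks themselves behave like the points of a new stable Poisson process. The key step is Lemma 7, which uses a measure-preserving rescaling to exclude all other configurations.

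The thinning argument in Lemma 5 is that of Bollobás and Thomason [8]. Truncation by degrees, as in Lemma 6, appears in [6, 13]. Lemma 8 is the Palm approach to Poisson approximation [5]. The moment computation in Lemma 10 follows Darling and Kac [9].

## 2. Weights

Constants $c,C$ never depend on $n$. In Sections 2 and 3 they do not depend on the kernels either. Put $\nu_q=\nu^{\otimes q}/q!$. By the Mecke formula, this is the intensity of the $q$-point subsets of $\eta$.

Let $F$ be an $\mathbb R^d$-valued multilinear polynomial of degree at most $p$ in independent signs. Let $\Sigma$ be the sum of the squared norms of its coefficients. Bonami's inequality and the Paley–Zygmund inequality give
$$\mathbb E|F|^2=\Sigma,\qquad \mathbb E|F|^4\le9^p\Sigma^2,\qquad \mathbb P(|F|^2\ge\Sigma/2)\ge9^{-p}/4. \tag{1}$$
If $\mathbb P(A_i)\ge c$ and $t_i\ge0$ are finitely many numbers, taking expectations shows that
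$$\mathbb P\Big(\sum t_i1_{A_i}\ge\frac c2\sum t_i\Big)\ge\frac c2. \tag{2}$$

Multiplying every $s_u$ by $t$ changes the intensity of $\eta$ to $t\nu$. So the supremum of a $q$-weight $v$ over a Poisson process of intensity $t\nu$ has the law of $t^qv^*$.

**Lemma 5.** Let $v$ be a $q$-weight with $1\le q\le p$, and let $y>0$.

(a) $\frac12\min(1,\|v\|/y)\le\mathbb P(v^*>y)\le2(\|v\|/y)^{1/p}$.

(b) For $\gamma>1$, $\ \mathbb P\big(\sum_{J\subset\eta}v(J)^\gamma>y^\gamma\big)\le C_\gamma(\|v\|/y)^{1/p}$.

(c) Let $1\le j<q$ and $\kappa=\|v^{(j)}\|$. Then $\kappa\le C\|v\|$, and
$$\mathbb P(2^qv^*>y)\ge\frac{\kappa}{4y}\log\frac y\kappa\qquad\text{if }y\ge\kappa>0 .$$

*Proof.* (a) Take $0<a<\min(y,\|v\|)$ and keep each point with probability $(a/y)^{1/q}$. A given $q$-set survives with probability $a/y$. Hence
$$\mathbb P(v^*>y)\ge(a/y)\,\mathbb P(v^*>a)\ge a/(2y).$$
For the upper bound, split $\eta$ into $m$ independent processes of intensity $\nu/m$. Then
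$$\tfrac12\le\mathbb P(v^*\le\|v\|)\le\mathbb P(v^*\le m^q\|v\|)^m .$$
So $\mathbb P(v^*>m^q\|v\|)\le1/m$ for every $m$, which gives the bound.

(b) Let $G_i$ be i.i.d. with distribution function $\exp(-y^{-\gamma})$. Then $\mathbb EG_1<\infty$, and $\max_it_iG_i$ has the law of $\|t\|_{\ell^\gamma}G_1$. We claim that for every finite family $t_J\ge0$ indexed by $q$-sets,
$$\mathbb P\big(\max_Jt_JG_J\ge c\|t\|_{\ell^\gamma}\big)\ge c .$$
By averaging, some colouring of the indices with $q$ colours puts a fraction at least $q!/q^q$ of $\sum t_J^\gamma$ on sets containing all colours. Keep only those sets. The maximum is then $\max_iG_iB_i$, where $i$ runs over the first colour and $B$ depends only on the other colours. It has the law of $G\|B\|_{\ell^\gamma}$, with $G$ an independent copy of $G_1$. Induction on $q$ and (2) prove the claim.

Now mark the points of $\eta$ with the variables $G_u$. The points $(x_u,s_uG_u)$ are Poisson with intensity $(\mathbb EG_1)\nu$. So $\sup_Jv(J)G_J$ has the law of $(\mathbb EG_1)^qv^*$. Apply the claim conditionally on $\eta$, and then (a).

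(c) Let $\eta'$ be an independent copy of $\eta$. Consider sets $K\cup L$ with $K\subset\eta$, $|K|=j$ and $L\subset\eta'$. Applying (a), first conditionally on $\eta$ and then to $v^{(j)}$, gives
$$\mathbb P(2^qv^*>y)\ge\frac12\,\mathbb E\min\big(1,(v^{(j)})^*/y\big)\ge\frac1{4y}\int_0^y\min(1,\kappa/t)\,dt .$$
This proves the tail bound. For $y\le\kappa$ the right side equals $1/4$, so (a) gives $\kappa\le C\|v\|$. ∎

Given a kernel $f$, define the $k$-weights $v_k(J)=|f_k(x_J)|^\alpha s_J$, and write $v(J)=v_{|J|}(J)$. For $0\le|J|\le p$, define
$$w(J)=\max_{\max(1,|J|)\le k\le p}\|v_k(J\cup\cdot)\| .$$
From now on, "the weight of $J$" means $w(J)$. It measures the largest term that $J$ typically belongs to, and $w\ge v$. Let $w_q$ be the restriction of $w$ to $q$-sets; it is a $q$-weight.

Apply Lemma 5(c) to each $v_k(K\cup\cdot)$, then use Lemma 5(a) and a union bound over $k$. This gives
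$$\|w_q(K\cup\cdot)\|\le Cw(K),\qquad |K|<q\le p. \tag{3}$$

We often suppress the index $n$. By (1), tightness of $\mathcal I(f_n)$ implies that $w(\emptyset)$ is bounded in $n$. By Lemma 5(b), $\sum_Jv(J)^\gamma$ is then tight for every $\gamma>1$. In particular, $\Sigma(f_n)$ is tight.

Call random variables indexed by $n$ and $R$ *negligible* if they tend to zero in probability as $n\to\infty$ and then $R\to\infty$. For an $\eta$-measurable family $\mathcal D$ of sets and $1<\gamma<2/\alpha$,
$$\sum_{J\in\mathcal D}v(J)^{2/\alpha}\le\Big(\sup_{\mathcal D}v\Big)^{2/\alpha-\gamma}\sum_Jv(J)^\gamma. \tag{4}$$
The left side is the conditional second moment of the part of $\mathcal I(f_n)$ indexed by $\mathcal D$. So, when $w(\emptyset)$ is bounded, that part is negligible whenever $\sup_{\mathcal D}v$ is.

## 3. Decomposition into blocks

For $R\ge2$, let $H_q(R)$ be the family of $q$-sets $J$ such that $w(J)>1/R$ and $w(L)\le R$ for all $L\subsetneq J$, including $L=\emptyset$. For $|K|<q$, put
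$$\deg_q(K)=\nu_{q-|K|}\{L:K\cup L\in H_q(R)\}.$$

**Lemma 6.** We have $\deg_q(K)\le C_R\min(1,\|w_q(K\cup\cdot)\|)^{1/p}$. In particular, $\nu_q(H_q(R))\le C_R$.

*Proof.* Use downward induction on $|K|$. If $w(K)>R$, the degree is zero. Otherwise $a:=\|w_q(K\cup\cdot)\|\le CR$, by (3).

Take a subfamily of $\{L:K\cup L\in H_q(R)\}$ of finite measure $m$. Let $N$ count its members in a Poisson process of intensity $t\nu$, where $t\le1$. Then $\mathbb EN=t^{q-|K|}m$. Classify pairs of members by their intersection. The Mecke formula and the induction hypothesis give $\mathbb EN^2\le\mathbb EN(\mathbb EN+D)$, where $D$ depends only on $R$ and $p$. When $|K|=q-1$, this holds with $D=1$. By Cauchy–Schwarz and Lemma 5(a),
$$\frac{\mathbb EN}{\mathbb EN+D}\le\mathbb P(N>0)\le2\big(Rt^{q-|K|}a\big)^{1/p}.$$
Choose $t=t(R)$ so that the right side is at most $1/2$ for all $a\le CR$. Then $m\le C_R\min(1,a)^{1/p}$. Finally, exhaust the family by subfamilies of finite measure. ∎

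**Lemma 7.** Let $0<\tau<1$. Consider the $q$-sets $J\in H_q(R)$ for which there are $u\in J$ and a nonempty $K\subseteq J\setminus\{u\}$ with
$$w(K)>1/R,\qquad w(L)\le\tau\ \text{ whenever }u\in L\subsetneq J .$$
Their $\nu_q$-measure is at most $C_R/\log(1/\tau)$.

*Proof.* Work with ordered tuples. Fix the positions of $u$, of $K$, and of one point $u'\in K$, and let $\mathcal G$ be the resulting family. Let $\Phi_t$ multiply $s_u$ by $t$ and divide $s_{u'}$ by $t$. This map preserves both $\nu^{\otimes q}$ and $w(J)$.

Suppose $1\le t\le1/\tau$. After applying $\Phi_t$, the proper subsets containing $u$ have weight at most $1$. The weights of the other subsets have not increased. Hence $\Phi_t\mathcal G\subset H_q(R)$.

On $\Phi_t\mathcal G$ we have $w(K)\in(1/(Rt),R/t]$. So the images for $t=1,R^2,R^4,\dots$ are disjoint. At least $\log(1/\tau)/(2\log R)$ of them lie in $H_q(R)$, and all have the same measure. Lemma 6 completes the proof. ∎

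**Lemma 8.** Let $\mathcal B_n$ be families of nonempty sets of at most $p$ points. Let $\Lambda_n$ be the restriction of $\sum_q\nu_q$ to $\mathcal B_n$, and suppose its total mass is bounded. Let $\rho_n(B)$ be the expected number of members $B'\ne B$ that lie in $\eta\cup B$ and meet $B$. Assume that $\int\rho_n\,d\Lambda_n\to0$.

Then the members contained in $\eta$ are pairwise disjoint with probability tending to one. Together with their signs $\varepsilon_B$, they are within total variation distance $o(1)$ of a Poisson process of intensity $\Lambda_n$ with independent signs.

*Proof.* The expected number of intersecting ordered pairs is $\int\rho_n\,d\Lambda_n$. This gives disjointness, and disjoint sets have independent signs.

List the members contained in $\eta$ in uniformly random order. Let $P_k$ be the law of this list, restricted to the event that it has length $k$. Adding $B$ to $\eta$ adds only the member $B$, except with probability at most $\rho_n(B)$. The Mecke formula therefore gives
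$$\|kP_k-\Lambda_n\otimes P_{k-1}\|_{TV}\le2\int\rho_n\,d\Lambda_n .$$
By induction, $P_k=P_0\Lambda_n^{\otimes k}/k!+o(1)$ in total variation. The length of the list has bounded mean, so we may sum over $k$. This gives $P_0\exp(\Lambda_n(\mathcal B_n))\to1$ and proves the lemma. ∎

Call a nonempty set $B$ of at most $p$ points a *$\tau$-block* if $0<w(B)<\infty$ and
$$w(L)\le\tau\,w(B)^{|L|/|B|}\qquad\text{for all }\emptyset\ne L\subsetneq B .$$
This property is unchanged when all $s$-coordinates of $B$ are multiplied by the same constant. Given $\tau_n$, let $\mathcal B_n(R)$ be the family of $\tau_n$-blocks for $f_n$ with weight in $(1/R,R]$.

**Proposition 9.** Let $\mathcal I(f_n)$ be tight. Along a subsequence, there are $\tau_n\to0$ such that:

(a) Lemma 8 applies to $\mathcal B_n(R)$ for every large $R$;

(b) for every $\delta>0$,
$$\lim_{R\to\infty}\limsup_n\mathbb P\big(\text{some nonempty }J\subset\eta\text{ with }w(J)>\delta\text{ is not a union of members of }\mathcal B_n(R)\big)=0 .$$

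*Proof.* Throughout, $R$ and $R_0$ are integers exceeding $\max(2,\sup_nw(\emptyset))$.

Part (a) holds for any $\tau_n\to0$. Proper nonempty subsets of members of $\mathcal B_n(R)$ have weight at most $R\tau_n$. So for large $n$, no member contains another, and $\mathcal B_n(R)\subset\bigcup_qH_q(R)$. Lemma 6 and (3) bound the total mass and give $\rho_n\le C_R\tau_n^{1/p}$.

For (b), define measures on $[0,R_0]$ by
$$\lambda_{n,R_0}(U)=\sum_q\int_{H_q(R_0)}\#\{\emptyset\ne L\subsetneq J:w(L)\in U\}\,\nu_q(dJ).$$
Their masses are bounded in $n$, by Lemma 6. Pass to a subsequence along which $\lambda_{n,R_0}\to\lambda_{R_0}$ weakly for every $R_0$. For fixed $a>0$,
$$\limsup_n\lambda_{n,R_0}[a,1/R]\le\lambda_{R_0}(0,1/R].$$
By a diagonal argument, we can let $\tau_n\to0$ so slowly that this also holds with $a=\tau_n^2$, for all $R_0$ and $R$. Then
$$\lim_{R\to\infty}\limsup_n\lambda_{n,R_0}[\tau_n^2,1/R]=0. \tag{5}$$

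Take $R\ge R_0>1/\delta$ and exclude three events.

1. Some subset of $\eta$ has weight above $R_0$. By (3) and Lemma 5(a), this has probability $O(R_0^{-1/p})$, uniformly in $n$.
2. Some subset of $\eta$ belonging to $\bigcup_qH_q(R_0)$ has a proper nonempty subset with weight in $[\tau_n^2,1/R]$. This is controlled by (5).
3. The process $\eta$ contains a set as in Lemma 7, with parameters $R$ and $\tau_n^2$. This has probability $o(1)$.

Outside these events, let $J\subset\eta$ have $w(J)>\delta$. Every nonempty subset of $J$ has weight either below $\tau_n^2$ or in $(1/R,R]$. For $u\in J$, choose $B$ minimal among the subsets of $J$ that contain $u$ and have weight above $1/R$.

Every proper subset of $B$ containing $u$ has weight below $\tau_n^2$. Since event 3 is excluded, the same holds for all other proper nonempty subsets of $B$. Once $\tau_n\le1/R$, this implies $B\in\mathcal B_n(R)$. So $J$ is a union of members of $\mathcal B_n(R)$. Let $n$, then $R$, then $R_0$ tend to infinity. ∎

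## 4. Proofs of Theorems 1 and 2

### Theorem 1: necessity

Let $\mathcal I(f_n)\Rightarrow F$ and apply Proposition 9. Let $F_{n,R}$ be the part of $\mathcal I(f_n)$ indexed by unions of members of $\mathcal B_n(R)$. By (4), $\mathcal I(f_n)-F_{n,R}$ is negligible.

Write $r\cdot B$ for the set obtained by multiplying every $s$-coordinate of $B$ by $r^{1/|B|}$. This operation multiplies $w(B)$ and $s_B$ by $r$, and divides $\nu_{|B|}$-measure by $r$. So the intensity of all $\tau_n$-blocks is the image of
$$m_n\,r^{-2}dr\,\varpi_n(d\omega)$$
under $(r,\omega)\mapsto r\cdot\omega$, where $\varpi_n$ is a probability measure on blocks of weight one. The constant $m_n$ is twice the intensity of blocks with weight in $(1,2]$. It is bounded by Lemma 6.

Assume $m_n\to m$. If $m=0$, then $F=0$, so suppose $m>0$. Let $\omega_i$ be i.i.d. with law $\varpi_n$. Put $\omega_I=\bigcup_{i\in I}\omega_i$ and
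$$q_i^n=|\omega_i|,\qquad \xi_I^n=m_n^{|I|/\alpha}\,s_{\omega_I}^{1/\alpha}f_n(x_{\omega_I}),$$
with $\xi^n_I=0$ if $|\omega_I|>p$. This labelled array is exchangeable and dissociated.

The blocks $(m_n/\Gamma_i)\cdot\omega_i$ form a Poisson process with the above intensity. Let $U_{n,R}=\{i:1/R<m_n/\Gamma_i\le R\}$. By Lemma 8, the law of $F_{n,R}$ is within total variation distance $o(1)$ of the law of
$$\sum_{I\subset U_{n,R}}\varepsilon_I\Gamma_I^{-1/\alpha}\xi_I^n. \tag{6}$$
The same comparison for sums of squares gives
$$\limsup_n\mathbb P\Big(\sum_{I\subset U_{n,R}}\Gamma_I^{-2/\alpha}|\xi_I^n|^2>y\Big)\le\sup_n\mathbb P(\Sigma(f_n)>y). \tag{7}$$
The right side does not depend on $R$, and it tends to zero as $y\to\infty$.

A fixed $I$ lies in $U_{n,R}$ with probability close to one when $R$ and $n$ are large. So (7) shows that each $\xi_I^n$ is tight. Along a subsequence, $(q^n,\xi^n)\Rightarrow(q,\xi)$, and the limit is exchangeable and dissociated. Letting $n\to\infty$ and then $R\to\infty$ in (7) shows that $\xi$ is admissible.

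The sets $U_{n,R}$ are a.s. finite and eventually constant in $n$. So (6) converges in law to a truncation of $\mathcal S(\xi)$. These truncations converge in probability to $\mathcal S(\xi)$ as $R\to\infty$. Hence $F$ has the law of $\mathcal S(\xi)$. In case (b), the label condition holds for every $n$ and passes to the limit.

### Theorem 1: sufficiency

The set of limit laws is closed. By dominated convergence of conditional second moments, we may replace $\xi_I$ by $\xi_I1\{|\xi_I|\le K\}$. So assume that $\xi$ is bounded.

Let $U_i$ be i.i.d. uniform on $\{1,\dots,N\}$. Put $\xi_I^N=\xi_{\{U_i:i\in I\}}$ if these $U_i$ are distinct, and $\xi_I^N=0$ otherwise. Let $\psi$ be a bounded function of finitely many entries. By exchangeability, $\mathbb E[\psi(\xi^N)\mid\xi]$ has mean $\mathbb E\psi(\xi)+O(1/N)$. By dissociation, it has variance $O(1/N)$. We can therefore fix a realization of $\xi$ and a subsequence along which the conditional law of $\xi^N$ converges to the law of $\xi$.

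The arrays are uniformly bounded, and $\sum_I\Gamma_I^{-2/\alpha}\le\exp\big(\sum_i\Gamma_i^{-2/\alpha}\big)<\infty$. Hence the corresponding series converge in law to $\mathcal S(\xi)$. For the fixed realization, $\mathcal S(\xi^N)$ equals
$$\sum_{I\subset\{1,\dots,N\}}\xi_I\prod_{j\in I}\zeta_j,\qquad \zeta_j=\sum_i\varepsilon_i\Gamma_i^{-1/\alpha}1\{U_i=j\}.$$
This is a multilinear polynomial in i.i.d. SαS variables, so it is of the form $\mathcal I(f)$. This proves (a).

For (b), recall that a product of $q$ independent SαS variables is symmetric and regularly varying with index $\alpha$. Normalized sums of i.i.d. such products are homogeneous integrals of order $q$, and they converge to an SαS law. Replace the $\zeta_j$ by independent approximations of this kind, of orders $q_j$. The $l$-th coordinate of the polynomial becomes homogeneous of order $p_l$. ∎

### Theorem 2(a)

Write $F=\mathcal S(\xi)$ in law. Suppose that $\mathbb P(\xi_{\{1,\dots,k\}}\ne0)>0$ for some $k\ge2$. Integrating the joint density of the arrival times gives
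$$\mathbb P(\Gamma_1\Gamma_2<t,\ \Gamma_k<2)\ge ct\log(1/t)$$
for small $t$. Together with (1), this gives the stated lower bound on the tail.

Otherwise $F=\sum_i\varepsilon_i\Gamma_i^{-1/\alpha}\xi_{\{i\}}$, with i.i.d. coefficients. The number of terms of norm above one is Poisson with mean $\mathbb E|\xi_{\{1\}}|^\alpha$. This mean is therefore finite, and
$$\mathbb Ee^{i\theta\cdot F}=\exp\big(-k_\alpha\mathbb E|\theta\cdot\xi_{\{1\}}|^\alpha\big). \tag{8}$$

If every coordinate of $F$ is SαS, apply the first argument to each coordinate. It shows that $\xi_I=0$ for $|I|\ge2$, so (8) holds. Coordinates of different orders then use Poisson points with different labels, and so they are independent. ∎

### Theorem 2(b)

The contractions are bounded, by Lemma 5(c). Suppose that $\kappa_j(f_n)\to\kappa>0$ and $\mathcal I(f_n)\Rightarrow F$ along a subsequence. Lemma 5(c) and (1) give $\mathbb P(|F|^\alpha\ge y)\ge c\,y^{-1}\log y$ for large $y$. So $F$ is not SαS.

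Conversely, suppose that $\kappa_j(f_n)=\|w_j\|\to0$ for all $j<p$. By Lemma 6,
$$\nu_j(H_j(R))\to0\qquad\text{for }1\le j<p. \tag{9}$$
Work along a subsequence as in the proof of necessity in Theorem 1. If $m>0$, then (9) shows that all limiting labels equal $p$. Hence $\xi_I=0$ for $|I|\ge2$, and (8) holds. Since $|\xi^n_{\{1\}}|^\alpha\le m_n$, the expectation in (8) is the limit of
$$\mathbb E|\theta\cdot\xi^n_{\{1\}}|^\alpha=2\int1\{J\text{ is a }\tau_n\text{-block},\ 1<w(J)\le2\}\,\frac{|\theta\cdot f_n(x_J)|^\alpha}{|f_n(x_J)|^\alpha}\,\nu_p(dJ). \tag{10}$$
If $m=0$, then $F=0$ and the right side of (10) tends to zero.

We may replace "$\tau_n$-block" by "$1$-block" in (10), at a cost $o(1)$. Indeed, each additional set has a proper nonempty subset with weight in $(\tau_n,2]$. By Lemma 6, the additional sets have measure at most
$$\lambda_{n,R_0}[\tau_n^2,1/R]+C_R\sum_{j<p}\nu_j(H_j(R)),$$
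and (5) and (9) apply.

Finally, change variables to $r=w(J)$:
$$\nu^{\otimes p}=|f_n(x)|^\alpha\,\mu^{\otimes p}(dx)\;r^{-2}dr\;d\log s_1\cdots d\log s_{p-1}. \tag{11}$$
Since the block condition is invariant under scaling, the integral (10) for $1$-blocks equals $\frac1{p!}\int|\theta\cdot f_n|^\alpha V_{f_n}d\mu^{\otimes p}$. Every subsequence has a further subsequence to which this argument applies, so the formula holds along the full sequence. ∎

## 5. Proof of Theorem 3

Write $Q_n(Z)=\mathcal I(f_n)$. The kernel is constant on products of the cells $[i-1,i)$, and it vanishes when two arguments share a cell. For $u$ in cell $i$, write $w(\{u\})=h_n(i)s_u$. By (3), $\sum_ih_n(i)=\|w_1\|\log2$ is bounded.

Moreover, $\max_ih_n(i)\to0$. Under the first hypothesis, this follows from (1) applied to $\partial_iQ_n(Z)$. Under the second, it follows from Theorem 2(b).

Fix $K\ge2$. Call $J$ *bad* if it contains a point $u$ such that $s_u\le K$, or such that $s_u$ is not the largest in its cell. We claim that
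$$\sup_{J\text{ bad}}v(J)\to0\quad\text{in probability}. \tag{12}$$
It suffices to prove this along subsequences given by Proposition 9. Work on the event that the members of $\mathcal B_n(R)$ in $\eta$ are disjoint, and that all nonempty sets of weight above $\delta/K$ are unions of them. Let $J$ be bad, with $v(J)>\delta$.

- Suppose $s_u\le K$. Either $J=\{u\}$, or integration over the cell of $u$ gives $w(J\setminus\{u\})\ge v(J)/K$. In both cases $\{u\}\in\mathcal B_n(R)$. This requires $K\max_ih_n(i)>1/R$, which fails for large $n$.
- Suppose the cell of $u$ contains a larger point $u'$. Replacing $u$ by $u'$ gives another set with $v>\delta$. So both $\{u\}$ and $\{u'\}$ belong to $\mathcal B_n(R)$. The probability that some cell contains two such points is at most $\sum_i(Rh_n(i))^2$, which tends to zero.

This proves (12).

Let $W_i$ be the largest $s$-coordinate in cell $i$, and let $\varepsilon_i$ be the sign of that point. Then $\mathbb P(W_i\le t)=e^{-1/t}$. Use the quantile coupling $Y_i=\varepsilon_i\psi(W_i)^{1/\alpha}$. The function $\psi$ is nondecreasing, with $\psi(t)\sim t$ at infinity, so $\psi(t)\le C(t\vee1)$. By (12) and (4),
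$$Q_n(Z)-\sum_Ia_{n,I}\,\varepsilon_IW_I^{1/\alpha}\,1\{\min_{i\in I}W_i>K\}\to0, \tag{13}$$
$$\Delta_n(W):=\sum_I|a_{n,I}|^2W_I^{2/\alpha}\,1\{\min_{i\in I}W_i\le K\}\to0,$$
in probability, for every $K$.

Let $W'$ be an independent copy of $W$. Since $W\vee W'$ has the law of $2W$, also $\Delta_n(W\vee W')\to0$. Apply (2), conditionally on $W$, to the events $\{W_i'\in[1,2]\text{ for all }i\in I\}$. This gives $\Delta_n(W\vee1)\to0$. So the part of $Q_n(Y)$ with $\min_{i\in I}W_i\le K$ tends to zero.

The remaining part of $Q_n(Y)$ differs from the sum in (13) by a variable with conditional second moment at most $\delta_K\Sigma(f_n)$, where $\delta_K\to0$ as $K\to\infty$. Since $\Sigma(f_n)$ is tight, the theorem follows. ∎

## 6. Proof of Theorem 4

Here $\beta_p\le0$, so $p\ge2$ and $a_n$ is slowly varying. Since $nb_n^{-p}\asymp a_{2n}-a_n=o(a_n)$, we have $D_n\to\infty$. Also $V>0$, because $|\beta_p|<p(1-\beta)$.

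We use two facts from [2, §4.1 and Lemma 5.1]. First,
$$\mu\Big(\bigcup_{k=1}^nT^{-k}A\Big)\le Cb_n. \tag{14}$$
Second, $f$ lies between two linear combinations of indicators of products of $\mu$-continuity sets whose integrals are arbitrarily close. Writing $\mathbf A=A^p$, it follows that
$$b_n^p\,\widehat{\mathbf T}^nf\to\mathbf m(f)\quad\text{uniformly a.e. on }\mathbf A. \tag{15}$$

For $x\in E^j$, let $N_n(x)$ count the times $k\in[1,n]$ at which all $T^kx_i$ lie in $A$. Set $b_0=1$. Since $\widehat T^k1_A\le C/b_k$ on $A$,
$$\int N_n^2\,d\mu^{\otimes j}\le Cn\sum_{k=1}^nb_k^{-j}. \tag{16}$$

### The contribution of one cluster

Let $\phi$ be a step function on $[0,1]$. On $E^p$ define
$$\pi_n=\frac{a_n}n\,\mathbf m|_{\{N_n>0\}},\qquad \ell=\frac{N_n}{a_n},\qquad G_n=\frac1{a_n}\sum_{k=1}^n\phi(k/n)\,f\circ\mathbf T^k .$$
Note that $|G_n|\le C\ell$.

**Lemma 10.**

(a) $\sup_n\int(1+\ell^2)\,d\pi_n<\infty$.

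(b) $\int|G_n|^\alpha d\pi_n\to\sigma(f)\int_0^1|\phi|^\alpha$.

*Proof.* (a) The bound for $\ell^2$ is (16). Let $\varphi\ge1$ be the first entrance time of $\mathbf T$ into $\mathbf A$. Decomposing by the last visit up to time $k$ gives
$$\mathbf m(\mathbf A)=\sum_{j=0}^k\int_{\mathbf A\cap\{\varphi>k-j\}}\widehat{\mathbf T}^j1_{\mathbf A}\,d\mathbf m\ge c(1+a_k)\,\mathbf m(\mathbf A\cap\{\varphi>k\}).$$
A second decomposition by the last visit gives
$$\mathbf m(N_n>0)=\sum_{k=0}^{n-1}\mathbf m(\mathbf A\cap\{\varphi>k\})\le Cn/a_n .$$

(b) First suppose $a_\infty<\infty$. Put $g_j=\sum_{k=j}^n\phi(k/n)f\circ\mathbf T^k$, and write
$$|g_1|^\alpha=\sum_{j=1}^n\big(|g_j|^\alpha-|g_{j+1}|^\alpha\big).$$
Extend $\phi$ by zero. By invariance of $\mathbf m$, the integral of the $j$-th term is
$$\int_{\mathbf A}\Big(\Big|\sum_{k\ge0}\phi\big(\tfrac{j+k}n\big)f\circ\mathbf T^k\Big|^\alpha-\Big|\sum_{k\ge1}\phi\big(\tfrac{j+k}n\big)f\circ\mathbf T^k\Big|^\alpha\Big)d\mathbf m .$$
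Since $\alpha<2$, the integrand is bounded in absolute value by $C(1+N_\infty)$, which is integrable on $\mathbf A$. If $j/n$ tends to a continuity point $t$ of $\phi$, the integral tends to $|\phi(t)|^\alpha a_\infty^{\alpha-1}\sigma(f)$. Averaging over $j$ proves (b).

Now suppose $a_\infty=\infty$. Let $k_1\le\dots\le k_q$ have gaps $d_1,\dots,d_{q-1}$. By duality,
$$\int\prod_if\circ\mathbf T^{k_i}\,d\mathbf m=\int f\,\widehat{\mathbf T}^{d_{q-1}}\big(f\cdots\widehat{\mathbf T}^{d_1}f\big)\,d\mathbf m .$$
This is always $O(\prod_ib_{d_i}^{-p})$. Iterating (15) shows that it equals $(\mathbf m(f)^q+o(1))\prod_ib_{d_i}^{-p}$ as $\min_id_i\to\infty$.

Expand $\int G_n^q\,d\pi_n$. The tuples with a gap outside $[K,\delta n]$ contribute
$$O\big((1+a_K+a_n-a_{\lfloor\delta n\rfloor})/a_n\big)=o(1).$$
For the other tuples, replacing $\prod_i\phi(k_i/n)$ by $\phi(k_1/n)^q$ costs $O(\delta)$. Letting $n\to\infty$, then $K\to\infty$ and $\delta\to0$, we obtain
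$$\int G_n^q\,d\pi_n\to q!\,\mathbf m(f)^q\int_0^1\phi^q .$$
These are the moments of $W=\mathbf m(f)\phi(U)\mathcal E$, where $U$ is uniform and $\mathcal E$ is an independent standard exponential. By the method of moments, $y^2\pi_n(G_n\in dy)$ converges weakly to $y^2\mathbb P(W\in dy)$. By (a), the region $|G_n|\le\delta$ contributes $O(\delta^\alpha)$ to the integral in (b). So that integral converges to $\mathbb E|W|^\alpha$, as claimed. ∎

For $\phi=1$ we have $\int G_n\,d\pi_n=\mathbf m(f)$. So (a) and Hölder's inequality show that $\sigma(f)>0$ whenever $\mathbf m(f)\ne0$.

### Step 1: locating the large terms

Let $v(J)=(N_n(x_J)/c_n)^\alpha s_J$, a $p$-weight. On $\{N_n>0\}$, use the coordinates $r=v(J)$ and $z_i$, where $s_i=b_ne^{-D_nz_i}$. As in (11),
$$\nu^{\otimes p}=\ell^\alpha\pi_n(dx)\;r^{-2}dr\;dz_1\cdots dz_{p-1},\qquad \sum_iz_i=1+\frac1{D_n}\log\frac{\ell^\alpha}{rD_n^{p-1}}. \tag{17}$$
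For real $t$, put
$$\mathcal P_t=\{z:\ z_i\ge t\text{ and }|\beta_p|z_i\le1-\beta-t\text{ for all }i\}.$$
The volume of $\mathcal P_t\cap\{\sum z_i=y\}$ is continuous in $(t,y)$ near $(0,1)$, where it equals $V$.

Let $\mathcal C_n(R)$ be the family of $p$-sets with $r,\ell\in[1/R,R]$ and $z\in\mathcal P_{1/R}$. We claim that
$$\|v\|\text{ is bounded in }n,\qquad \sup\{v(J):J\subset\eta,\ J\notin\mathcal C_n(R)\}\text{ is negligible}. \tag{18}$$

By (14), with probability $1-o(1)$ every point of $\eta$ that visits $A$ during $[1,n]$ has $z\ge-1/R$. On the region where all $z_i\ge-1$ and $r>\delta$, the $z$-volume in (17) is at most $C_\delta(1+\log_+\ell)^{p-1}$. By Lemma 10(a), the part of this region with $r>R$ or $\ell\notin[1/R,R]$ has measure tending to zero as $R\to\infty$, uniformly in large $n$. In particular, $\|v\|$ is bounded.

On the remaining sets, $\sum z_i=1+o(1)$ uniformly, and $s_J=n^{1+o(1)}$. Suppose $\beta_p<0$, so that $D_n\sim|\beta_p|\log n$. If $|\beta_p|z_i>1-\beta+1/R$, then the other $p-1$ points form a set $K$ with
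$$s_K\ge n^{1+1/R+o(1)},\qquad N_n(x_K)>0 .$$
Among $(p-1)$-sets visiting $A$ together at a fixed time, the largest $s_K$ has the law of $\mu(A)^{p-1}/(\Gamma_1\cdots\Gamma_{p-1})$. This variable has finite moments of every order in $(0,1)$. A union bound over the $n$ times excludes such $K$ with probability $1-o(1)$.

So, for $\beta_p<0$ and for $\beta_p=0$, we may assume $z\in\mathcal P_{-1/R}$. By (17) and continuity of the volume, the remaining sets with $r>\delta$ and $z\in\mathcal P_{-1/R}\setminus\mathcal P_{1/R}$ have measure tending to zero as $n\to\infty$ and then $R\to\infty$. This proves (18).

### Step 2: Poisson approximation

Fix $R$. We check that Lemma 8 applies to $\mathcal C_n(R)$. By (17), its intensity $\Lambda_n$ has bounded mass, and its $x$-marginal is at most $CN_n\,d\mathbf m/n$.

Fix a $j$-set $K$ with $1\le j<p$, and consider its extensions to members of $\mathcal C_n(R)$. By Markov's inequality, the possible $x$-coordinates have measure at most $CN_n(x_K)/a_n$. The possible $s$-coordinates have logarithmic volume $O(D_n^{p-j-1})$, and their product is of order $nD_n^{p-1}/(a_ns_K)$. So the extensions have measure at most
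$$\frac{Cs_KN_n(x_K)}{nD_n^j}.$$
Let $\bar s_j$ be the supremum of $s_K$ over $j$-subsets of members of $\mathcal C_n(R)$. Integrating against $\Lambda_n$ and using (16), we get
$$\int\rho_n\,d\Lambda_n\le C\sum_{j=1}^{p-1}\frac{\bar s_j}{nD_n^j}\sum_{k=1}^nb_k^{-j}.$$

If $j(1-\beta)<1$, the inner sum is $O(n/b_n^j)$, and $\bar s_j\le b_n^j$. So the $j$-th term is $O(D_n^{-j})$.

If $j(1-\beta)\ge1$, then $\beta_p<0$ and the inner sum is $n^{o(1)}$. Every point of a member has $s_i\ge n^{1/R+o(1)}$, so $\bar s_j\le n^{1-1/R+o(1)}$. Again the $j$-th term tends to zero.

### Step 3: finite-dimensional distributions

We have
$$\frac1{c_n}\sum_{k=1}^n\phi(k/n)X_k=\sum_{J\subset\eta}\varepsilon_J\,v(J)^{1/\alpha}\,\frac{G_n(x_J)}{\ell(x_J)},$$
where the sum is over $p$-sets with $N_n(x_J)>0$. By (18) and (4), the part outside $\mathcal C_n(R)$ is negligible. By Step 2, the characteristic function at $1$ of the remaining part is, up to $o(1)$,
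$$\exp\Big(-\frac1{p!}\int_{\mathcal C_n(R)}\big(1-\cos(r^{1/\alpha}G_n/\ell)\big)\,\ell^\alpha\pi_n(dx)\,r^{-2}dr\,dz\Big).$$

As $n\to\infty$ and then $R\to\infty$, the $z$-volume tends to $V$. The restrictions on $r$ and $\ell$ can be removed, using Lemma 10(a) and the bound $1-\cos(r^{1/\alpha}G_n/\ell)\le C\min(1,r^{2/\alpha})$. Also,
$$\int_0^\infty\big(1-\cos(r^{1/\alpha}y)\big)r^{-2}dr=k_\alpha|y|^\alpha .$$
By Lemma 10(b), the limit is $\exp\big(-k_\alpha V\sigma(f)\int_0^1|\phi|^\alpha/p!\big)$. Since $\phi$ is an arbitrary step function, the finite-dimensional distributions converge.

### Step 4: tightness when $f\ge0$

The process is $\sum_J\varepsilon_Jy_J(t)$, where each
$$y_J(t)=c_n^{-1}s_J^{1/\alpha}\sum_{k\le nt}f(\mathbf T^kx_J)$$
is nonnegative and nondecreasing.

Let $\mathcal R(t)$ be the part outside $\mathcal C_n(R)$, and put $U(t)=\sum_{J\notin\mathcal C_n(R)}y_J(t)^2$. By (1) and monotonicity,
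$$\mathbb E\big[|\mathcal R(t)-\mathcal R(t')|^4\mid\eta\big]\le9^p\big(U(t)-U(t')\big)^2 .$$
The maximal inequality [7, Theorem 10.2] gives $\mathbb P(\sup_t|\mathcal R(t)|>a\mid\eta)\le CU(1)^2/a^4$. By (18) and (4), $U(1)$ is negligible. Hence so is $\sup_t|\mathcal R(t)|$.

It remains to prove $M_1$-tightness of the sum over $\mathcal C_n(R)$, for fixed $R$. This sum has a tight number of uniformly bounded monotone terms. By [21, Theorem 12.12.3], it suffices to show that the following tend to zero in probability as $n\to\infty$ and then $m\to\infty$:

- its oscillations on $[0,1/m]$ and on $[1-1/m,1]$;
- the largest distance from its value at $t_2$ to the segment joining its values at $t_1$ and $t_3$, over $t_1<t_2<t_3\le t_1+1/m$.

Cover $[0,1]$ by the intervals $[(i-1)/m,(i+1)/m]$, $1\le i<m$. Apply (17) and Lemma 10(b), with $\phi$ the indicator of one such interval. They show that the sets $J\in\mathcal C_n(R)$ for which $y_J$ increases by more than $a$ on that interval have intensity at most $Ca^{-\alpha}/m+o(1)$.

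By Step 2, outside an event of probability $O_a(1/m)+o(1)$, each interval has at most one such $J$, and the two end intervals have none. The quantities listed above are then at most $2a$ times the number of terms. Since $a$ is arbitrary, tightness follows. ∎
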